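\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Ex{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\K{{\mathbf K}}
\def\J{{\mathbf J}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Non-local Feynman-Kac Perturbations of Diffusions with Jumps: Heat Kernel Estimates by H\"older's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Wang that Kato class Feynman-Kac
transforms, local and non-local, preserve the two-sided heat kernel bounds of a possibly
non-symmetric diffusion with jumps. H\"older's inequality and one exit time take the
place of all 3P inequalities.
\end{abstract}

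\section{Introduction}

Let $X$ be a Hunt process and $A$ an additive functional of $X$ of finite variation.
Weighting the paths of $X$ by $e^{A_t}$ produces the Feynman-Kac semigroup
\begin{equation}\label{e:FK}
 T^A_tf(x)=\Ex_x\big[e^{A_t}f(X_t)\big],
\end{equation}
which is called non-local when $A$ has jumps. One would like to know when its
kernel obeys the same bounds as the transition density of $X$. For Brownian motion this is
classical; see \cite{S, CZ}. For stable-like processes it was settled by Song \cite{So},
C.~Wang \cite{W}, and Chen, Kim and Song \cite{CKS}.

We are concerned with processes on $\R^d$ that both diffuse and jump. For
$\alpha\in(0,2)$ and $a>0$, put
$$
h_a(t,r):=\big(t^{-d/2}\wedge t^{-d/\alpha}\big)\wedge
\Big(t^{-d/2}e^{-ar^2/t}+t^{-d/\alpha}\wedge\frac{t}{r^{d+\alpha}}\Big).
$$
The transition density of such a process typically satisfies
\begin{equation}\label{e:hk0}
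 c_1h_{c_2}(t,|x-y|)\le p(t,x,y)\le c_3h_{c_4}(t,|x-y|),\qquad 0<t\le1,\ x,y\in\R^d,
\end{equation}
with positive constants $c_1,\dots,c_4$. This is known when the generator is the sum of a
uniformly elliptic operator and an $\alpha$-stable-like operator, by Chen and Kumagai
\cite{CK} in the symmetric case and by Chen, Hu, Xie and Zhang \cite{CHXZ} in a
non-symmetric case.

Chen and Wang \cite[Theorem 2.3]{CW} showed that, for any Hunt process with a continuous
density satisfying \eqref{e:hk0}, bounds of this form persist under Kato class
perturbations. Following \cite{CKS}, they bound each term of the perturbation series
pointwise, using a family of 3P inequalities for the various products of Gaussian and
polynomial kernels.\footnote{The Gaussian exponent is a delicate point of that method.
The comparison of $\Gamma_b(s;w-y)$ with $\Gamma_b(t;x-y)$ for $|w-y|>|x-y|/4$, in the proof of
Lemma 3.4(ii) of the arXiv version of \cite{CW}, requires a smaller exponent in the second
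kernel. No such step occurs here.} Their lower bound uses chaining, a killed process, and
hitting estimates obtained by stochastic calculus. Later, Kim, Kim and Kuwae \cite{KKK}
obtained very general stability results through Girsanov transforms and gaugeability.
These require $X$ and the jump perturbation to be symmetric, so they do not contain the
theorem of \cite{CW}.

In this paper we prove that theorem in full, with Gaussian exponents as close to $c_2$ and
$c_4$ as we please. The perturbation series is used only for $L^1$ and $L^\infty$ operator
bounds. These give the uniform bound $ct^{-d/2}$ for the kernel of $T_t^{rA}$, for every $r>0$.
H\"older's inequality then lets us discard the weight $e^{A_t}$, at the price of an arbitrarily small power of
the off-diagonal decay. Such a loss is harmless for a Gaussian term but not for a polynomial one.
So we look at the first exit from a ball around the starting point. Paths that leave by a
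long jump are estimated directly and contribute exactly the polynomial term. The other
paths have to travel far twice, once to leave the ball and once to reach the target. This
gains a small power, which pays for H\"older's inequality. The lower bound
follows from the upper bound for a negative multiple of $A$, with one use of the
Chapman-Kolmogorov equation.

The individual tools are not new. The series argument goes back to Khas'minskii \cite{Kh},
and we use it in the Stieltjes form of \cite{CKS}. The use of H\"older's inequality and the proof of
continuity are standard for Schr\"odinger semigroups \cite{S, CZ}. Treating long jumps
separately is the idea of Meyer's decomposition, as in Barlow, Grigor'yan and Kumagai
\cite{BGK}, and improving an off-diagonal exponent at an exit time appears in Bass and Levin
\cite{BL}. Lower bounds by convexity in the coupling constant are also well known; see
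\cite{BHJ, CKS} and, near the diagonal, \cite{CW}. Our contribution is the way these tools are
combined in Section \ref{S:4}. No result of \cite{CW} or \cite{CKS} is used.

Section \ref{S:2} fixes the setting and states the theorem. Section \ref{S:3} contains the operator
bounds and constructs the kernel, and Section \ref{S:4} proves the two-sided estimates.

We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum. The notation
$f\lesssim g$ means $f\le cg$, where $c$ depends only on the data listed in
Theorem \ref{T:main}, and $f\asymp g$ means $f\lesssim g\lesssim f$. We denote by
$\norm{\cdot}_\infty$ the supremum norm and by $\norm{\cdot}_{i\to j}$ the operator norm
from $L^i(\R^d)$ to $L^j(\R^d)$. The process may be killed, and all functions vanish at the cemetery point.

\section{Preliminaries and Main Result}\label{S:2}

From now on $X$ is a Hunt process on $\R^d$, $d\ge2$, with semigroup $P_t$ and a jointly
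continuous transition density $p(t,x,y)$ satisfying \eqref{e:hk0}. Let
$$
\Gamma_a(t;x):=t^{-d/2}e^{-a|x|^2/t},\qquad
\eta(t;x):=\frac{t}{(t^{1/2}+|x|)^{d+\alpha}} .
$$
For $t\le1$ we have $h_a(t,|x|)\asymp\Gamma_a(t;x)+\eta(t;x)$. Indeed,
$t^{-d/2}\le t^{-d/\alpha}$. If $|x|\le\sqrt t$, both sides are comparable to $t^{-d/2}$.
If $|x|>\sqrt t$, then $\eta(t;x)\asymp t|x|^{-d-\alpha}\le t^{-d/2}$, so the truncations in
$h_a$ cost at most a factor 2. Hence there is $C\ge1$ such that, for $0<t\le1$ and $x,y\in\R^d$,
\begin{equation}\label{e:hk}
 C^{-1}(\Gamma_{c_2}+\eta)(t;x-y)\le p(t,x,y)\le C(\Gamma_{c_4}+\eta)(t;x-y).
\end{equation}
In particular, $p(t,x,y)\lesssim t^{-d/2}$ and $\int p(t,x,y)\,dx\lesssim1$ for $t\le1$.

For a signed measure $\mu$ on $\R^d$ and a Borel function $G$ on $\R^d\times\R^d$ that is zero
on the diagonal, set
\begin{align*}
N_\mu(t)&:=\sup_{x}\int_0^t\!\!\int(\Gamma_{c_4}+\eta)(s;x-z)\,|\mu|(dz)\,ds,\\
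N_G(t)&:=\sup_{x}\int_0^t\!\!\iint(\Gamma_{c_4}+\eta)(s;x-z)\,
 \frac{|G(z,w)|+|G(w,z)|}{|z-w|^{d+\alpha}}\,dw\,dz\,ds .
\end{align*}

\begin{defn}\rm
We write $\mu\in\K_\alpha$ if $N_\mu(t)\to0$ as $t\downarrow0$. We write $G\in\J_\alpha$ if
$G$ is bounded and $N_G(t)\to0$ as $t\downarrow0$.
\end{defn}

These are the Kato classes of \cite{CW}. For $\mu\in\K_\alpha$, let
$A^\mu=A^{\mu^+}-A^{\mu^-}$ be the continuous additive functional with Revuz measure $\mu$,
and let $A^{|\mu|}=A^{\mu^+}+A^{\mu^-}$. As in \cite{CW}, the Revuz correspondence enters through the formula
\begin{equation}\label{e:revuz}
\Ex_x\int_0^tg(s,X_s)\,dA^{|\mu|}_s=\int_0^t\!\!\int p(s,x,z)g(s,z)\,|\mu|(dz)\,ds,\qquad g\ge0 .
\end{equation}
Call an additive functional $A$ \emph{admissible} if
$$
A_t=A^\mu_t+\sum_{0<s\le t}F(X_{s-},X_s)\quad\hbox{with } \mu\in\K_\alpha
\hbox{ and } F_1:=e^F-1\in\J_\alpha .
$$
We then put $N:=N_\mu+N_{F_1}$ and write $T_t$ for the semigroup $T^A_t$ in \eqref{e:FK}.
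The function $F$ is bounded above, so $|e^{rF}-1|\le c|F_1|$ for each $r>0$, with $c$
depending on $r$ and $\norm{F_1}_\infty$. If $F$ is bounded, this also holds for $r<0$, with $c$
depending on $r$ and $\norm F_\infty$. Therefore
\begin{equation}\label{e:mult}
rA\hbox{ is admissible for every $r>0$, and for every $r\in\R$ if $F$ is bounded,}
\end{equation}
and its function $N$ is at most a constant times that of $A$.

\begin{thm}\label{T:main}
Let $\mu\in\K_\alpha$ and $F_1=e^F-1\in\J_\alpha$. Then there is a jointly continuous function
$q$ on $(0,\infty)\times\R^d\times\R^d$ with $T_tf(x)=\int q(t,x,y)f(y)\,dy$ for all bounded Borel $f$.
\begin{enumerate}
\item[\rm(i)] For each $\lambda\in(0,c_4)$ there are $C_1,K_1>0$ such that
$$
q(t,x,y)\le C_1e^{K_1t}\big(\Gamma_\lambda(t;x-y)+\eta(t;x-y)\big),\qquad t>0,\ x,y\in\R^d .
$$
\item[\rm(ii)] If also $F\in\J_\alpha$, then for each $\lambda_1>c_2$ there are $C_2,K_2>0$ such that
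$$
q(t,x,y)\ge C_2e^{-K_2t}\big(\Gamma_{\lambda_1}(t;x-y)+\eta(t;x-y)\big),\qquad t>0,\ x,y\in\R^d .
$$
\end{enumerate}
The constants depend only on $d$, $\alpha$, the constants in \eqref{e:hk} and the function $N$,
together with $\lambda$ and $\norm{F_1}_\infty$ in {\rm(i)}, and $\lambda_1$ and $\norm F_\infty$ in {\rm(ii)}.
\end{thm}

Theorem 2.3 of \cite{CW} is the case $\lambda=2c_4/3$, with an unspecified $\lambda_1$.

\section{Operator Bounds}\label{S:3}

The main result of this section is Theorem \ref{T:kernel}. We begin with the upper half of
the L\'evy system formula, which is all we need to know about the jumps of $X$. It is
standard, and we include the proof for completeness.

\begin{lemma}\label{L:jump}
Let $Z\ge0$ be an adapted c\`adl\`ag process, and let $\varphi(s,z,w)\ge0$ be a Borel function
that vanishes when $z=w$. Then
$$
\Ex_x\sum_{0<s\le t}Z_{s-}\,\varphi(s,X_{s-},X_s)\le
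2C\,\Ex_x\int_0^tZ_s\int\frac{\varphi(s,X_s,w)}{|X_s-w|^{d+\alpha}}\,dw\,ds .
$$
\end{lemma}

\begin{proof}
By monotone convergence we may take $Z$ bounded. Both sides are integrals of $\varphi$
against measures on $[0,t]\times\{z\ne w\}$, and the measure on the right is finite on compact sets.
So it is enough to treat continuous $\varphi$ with compact support in this space.
Let $h=t/n$ and $s_k=kh$. Since the paths are c\`adl\`ag, the sum on the left is at most
$$
\liminf_{n\to\infty}\sum_{k=0}^{n-1}Z_{s_k}\varphi(s_k,X_{s_k},X_{s_{k+1}}).
$$
For large $n$, \eqref{e:hk} gives $p(h,z,w)\le2Ch|z-w|^{-d-\alpha}$ on the support of
$\varphi$. Apply Fatou's lemma and the Markov property at each $s_k$. The resulting
Riemann sums converge boundedly to the integral on the right.
\end{proof}

\begin{lemma}\label{L:op}
Let $A$ be admissible. There is $t_0\in(0,1]$ such that
\begin{equation}\label{e:small}
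\norm{T_t-P_t}_{\infty\to\infty}+\norm{T_t-P_t}_{1\to1}\lesssim N(t),\qquad 0<t\le t_0 .
\end{equation}
Moreover,
\begin{equation}\label{e:op}
\norm{T_t}_{\infty\to\infty}+\norm{T_t}_{1\to1}\lesssim1,\qquad
\norm{T_t}_{1\to\infty}\lesssim t^{-d/2},\qquad 0<t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Define
$$
L_t:=A^{|\mu|}_t+\sum_{0<s\le t}|F_1|(X_{s-},X_s),\qquad
m(dz,dw):=|\mu|(dz)\delta_z(dw)+\frac{|F_1(z,w)|}{|z-w|^{d+\alpha}}\,dz\,dw .
$$
By \eqref{e:revuz} and Lemma \ref{L:jump}, for $g\ge0$,
\begin{equation}\label{e:step}
\Ex_x\int_{(0,t]}g(s,X_s)\,dL_s\le2C\int_0^t\!\!\int p(s,x,z)g(s,w)\,m(dz,dw)\,ds .
\end{equation}
By \eqref{e:hk} and the definition of $N$, for $t\le1$ and $v\in\R^d$,
\begin{equation}\label{e:kato}
\int_0^t\!\!\int p(s,v,z)\,m(dz,dw)\,ds\le CN(t),\qquad
\int_0^t\!\!\int p(s,w,v)\,m(dz,dw)\,ds\le CN(t).
\end{equation}
Choose $t_0\le 1$ with $2C^2N(t_0)\le1/2$. Then $\sup_x\Ex_xL_{t_0}<\infty$, so $L$ is a.s.\ finite at
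all times. As $|F|\le2|F_1|$ wherever $|F_1|\le1/2$, the sum defining $A$ converges absolutely.

Since $e^{A_t}=e^{A^\mu_t}\prod_{s\le t}(1+F_1(X_{s-},X_s))$, we have
$$
|e^{A_t}-1|\le e^{A^{|\mu|}_t}\prod_{0<s\le t}(1+\Delta L_s)-1
=\sum_{n\ge1}\int_{0<s_1<\dots<s_n\le t}dL_{s_1}\cdots dL_{s_n}.
$$
The equality is the usual expansion of the Stieltjes exponential \cite{DD}.
Let $f\ge0$, and let $u_n(t,x)$ be the $\Ex_x$-expectation of $f(X_t)$ times the $n$th integral, with
$u_0(t,x)=P_tf(x)$. Then $|T_tf-P_tf|\le\sum_{n\ge1}u_n(t,\cdot)$. The Markov property gives
$u_n(t,x)=\Ex_x\int_{(0,t]}u_{n-1}(t-s,X_s)\,dL_s$. Iterating \eqref{e:step}, we get
\begin{align*}
u_n(t,x)\le(2C)^n\int p(s_1,x,z_1)&\prod_{i=1}^np(s_{i+1}-s_i,w_i,z_{i+1})\\
&\times f(z_{n+1})\,dz_{n+1}\prod_{i=1}^nm(dz_i,dw_i)\,ds_i ,
\end{align*}
where the times range over $0<s_1<\dots<s_n<s_{n+1}:=t$.

Integrate first in $z_{n+1}$ and then in $(s_i,z_i,w_i)$ for $i=n,\dots,1$, using the first bound
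in \eqref{e:kato}. This gives $\norm{u_n(t,\cdot)}_\infty\le(2C^2N(t))^n\norm f_\infty$.
Alternatively, integrate first in $x$ and then in $(s_i,z_i,w_i)$ for $i=1,\dots,n$, using the second
bound. This gives $\norm{u_n(t,\cdot)}_1\lesssim(2C^2N(t))^n\norm f_1$, uniformly in $n$.
Summing over $n$ proves \eqref{e:small}. The first part of \eqref{e:op} follows by the
semigroup property.

By \eqref{e:mult}, what we have proved also applies to $2A$. For $f\ge0$ and $s\le1$, the
Cauchy-Schwarz inequality gives
\begin{align*}
(T_sf)^2&\le T_s^{2A}1\cdot P_s(f^2)\lesssim s^{-d/2}\norm f_2^2,\\
(T_sf)^2&\le P_sf\cdot T^{2A}_sf\lesssim s^{-d/2}\norm f_1\,T_s^{2A}f .
\end{align*}
The first line says that $\norm{T_s}_{2\to\infty}\lesssim s^{-d/4}$. Integrating the second gives
$\norm{T_s}_{1\to2}\lesssim s^{-d/4}$. Now use $T_t=T_{t/2}T_{t/2}$.
\end{proof}

\begin{thm}\label{T:kernel}
If $A$ is admissible, then $T_t$ has a jointly continuous kernel $q\ge0$ on
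$(0,\infty)\times\R^d\times\R^d$. It satisfies the Chapman-Kolmogorov equation at every point, and
$q(t,x,y)\lesssim t^{-d/2}$ for $t\le1$.
\end{thm}

\begin{proof}
Let $t$ range over a compact interval $I\subset(0,\infty)$ and let $\eps$ be small. We have
$$
T_t-P_\eps T_{t-2\eps}P_\eps=(T_\eps-P_\eps)T_{t-\eps}+P_\eps T_{t-2\eps}(T_\eps-P_\eps).
$$
By Lemma \ref{L:op} and the semigroup property, the $L^1\to L^\infty$ norm of this operator
tends to $0$ as $\eps\to0$, uniformly on $I$. The operator $P_\eps T_{t-2\eps}P_\eps$ has the kernel
$$
q_\eps(t,x,y)=\int p(\eps,x,z)\,\Ex_z\big[e^{A_{t-2\eps}}\,p(\eps,X_{t-2\eps},y)\big]\,dz .
$$
A Hunt process a.s.\ does not jump at a given time, and $p(\eps,\cdot,y)$ vanishes at infinity,
locally uniformly in $y$. So the random variable in brackets is a.s.\ continuous at each
given $(t,y)$. It is bounded in $L^2(\P_z)$ uniformly in $(t,y,z)$, by Lemma \ref{L:op} for $2A$.
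Hence its expectation is bounded, and continuous in $(t,y)$. By \eqref{e:hk} and dominated
convergence, $q_\eps$ is jointly continuous.

For a continuous kernel, the $L^1\to L^\infty$ norm is the supremum norm of the kernel.
Thus $q_\eps$ converges uniformly on $I\times\R^d\times\R^d$. The limit $q$ is a continuous kernel
for $T_t$, first on bounded integrable functions and then, by monotone convergence, on all bounded
ones. The bound on $q$ is \eqref{e:op}. Finally,
$q(t+s,x,y)=\int q(t,x,z)q(s,z,y)\,dz$ holds for a.e.\ $y$ by the semigroup property, and both
sides are continuous in $y$.
\end{proof}

\section{Heat Kernel Estimates}\label{S:4}

We prove the two bounds for $t\le1$ and then extend them to all $t$. Throughout, $R:=|x-y|$.

\subsection{Upper bound estimate}

\begin{thm}\label{T:upper}
Let $A$ be admissible and $0<\lambda<c_4$. Then $q(t,x,y)\lesssim(\Gamma_\lambda+\eta)(t;x-y)$
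for $0<t\le1$ and $x,y\in\R^d$.
\end{thm}

\begin{proof}
Define $\delta\in(0,1/3)$ by $c_4(1-3\delta)^2=\lambda$, and let $u:=R/\sqrt t$. For bounded $u$ the
claim follows from Theorem \ref{T:kernel}, so we assume
$u\ge(2/\delta)\vee\sqrt{d/(2\lambda)}$. Put
$$
H:=e^{-\lambda u^2}+t^{1-\alpha/2}u^{-d-\alpha},\quad\hbox{so that}\quad
t^{-d/2}H=\Gamma_\lambda(t;x-y)+\frac t{R^{d+\alpha}}\asymp(\Gamma_\lambda+\eta)(t;x-y).
$$
Let $\rho:=\delta R$, and let $f$ be a bounded probability density supported in $B(y,\rho)$.
Since $q$ is continuous, it suffices to show that $T_tf(x)\lesssim t^{-d/2}H$. Define
$$
\tau:=\inf\{s>0:X_s\in\R^d,\ |X_s-x|>\rho\},\qquad
\Lambda:=\{\tau\le t,\ |X_\tau-x|\le2\rho\}.
$$
Note that $\tau\le t$ whenever $f(X_t)>0$.

\medskip\noindent
\emph{Step 1: exit by a long jump.}
On $\{f(X_t)>0\}\setminus\Lambda$, the process makes a jump longer than $\rho$ at time $\tau$.
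The strong Markov property at $\tau$, Lemma \ref{L:jump} and \eqref{e:op} give
\begin{align}
\Ex_x\big[e^{A_t}f(X_t);\Lambda^c\big]
&\le\norm{e^F}_\infty\,\Ex_x\sum_{0<s\le t}e^{A_{s-}}\,T_{t-s}f(X_s)\,\1_{\{|X_s-X_{s-}|>\rho\}}\notag\\
&\lesssim\rho^{-d-\alpha}\int_0^tT_s1(x)\,\norm{T_{t-s}f}_1\,ds
\lesssim\frac t{R^{d+\alpha}}\le t^{-d/2}H. \label{e:long}
\end{align}

\medskip\noindent
\emph{Step 2: the unweighted process on $\Lambda$.}
By the lower bound in \eqref{e:hk}, $\P_z(|X_s-z|\le\sqrt t\,)\gtrsim1$ for all $z$ and $0\le s\le t$.
Also $|X_\tau-x|\ge\rho\ge2\sqrt t$ on $\{\tau\le t\}$. So the strong Markov property and the upper bound in
\eqref{e:hk} yield
$$
\P_x(\tau\le t)\lesssim\int_{|z-x|\ge\rho/2}p(t,x,z)\,dz
\lesssim e^{-c_4\delta^2u^2/8}+t^{1-\alpha/2}u^{-\alpha}\le2H^\kappa,
$$
where $\kappa:=(\delta^2/8)\wedge(\alpha/(d+\alpha))$. The last inequality uses $\lambda<c_4$ and $t\le1\le u$.

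On $\Lambda$, the point $X_\tau$ is at distance at least $(1-3\delta)R$ from the support of $f$.
If $s\le t$ and $|z-w|\ge(1-3\delta)R$, then by the choice of $\delta$,
$$
p(s,z,w)\lesssim s^{-d/2}e^{-\lambda R^2/s}+\frac s{R^{d+\alpha}}\le t^{-d/2}H,
$$
because $s\mapsto s^{-d/2}e^{-\lambda R^2/s}$ increases on $(0,2\lambda R^2/d\,]$, an interval containing $t$.
Applying the strong Markov property once more, we obtain
\begin{equation}\label{e:gain}
\Ex_x[f(X_t);\Lambda]=\Ex_x[P_{t-\tau}f(X_\tau);\Lambda]
\lesssim\P_x(\tau\le t)\,t^{-d/2}H\lesssim t^{-d/2}H^{1+\kappa}.
\end{equation}

\medskip\noindent
\emph{Step 3: restoring the weight.}
Let $r:=1+1/\kappa$. By \eqref{e:mult} and \eqref{e:op}, $T_t^{rA}f(x)\lesssim t^{-d/2}$.
H\"older's inequality with exponents $r$ and $1+\kappa$, together with \eqref{e:gain}, gives
$$
\Ex_x\big[e^{A_t}f(X_t);\Lambda\big]\le\big(T_t^{rA}f(x)\big)^{\frac\kappa{1+\kappa}}
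\big(\Ex_x[f(X_t);\Lambda]\big)^{\frac1{1+\kappa}}\lesssim t^{-d/2}H .
$$
Adding this to \eqref{e:long} finishes the proof.
\end{proof}

\subsection{Lower bound estimate}

\begin{thm}\label{T:lower}
Let $A$ be admissible with $F$ bounded, and let $\lambda_1>c_2$. Then
$q(t,x,y)\gtrsim(\Gamma_{\lambda_1}+\eta)(t;x-y)$ for $0<t\le1$ and $x,y\in\R^d$.
\end{thm}

\begin{proof}
Write $\lambda_1=(1+\gamma)c_2$. By \eqref{e:mult}, $-A/\gamma$ is admissible. Let $\bar q$ be the
kernel of its semigroup. H\"older's inequality gives
$(P_tf)^{1+\gamma}\le T_tf\cdot(T_t^{-A/\gamma}f)^\gamma$ for $f\ge0$. Letting $f$ concentrate at $y$,
we find
\begin{equation}\label{e:convex}
p(t,x,y)^{1+\gamma}\le q(t,x,y)\,\bar q(t,x,y)^\gamma .
\end{equation}
Since $p\gtrsim\Gamma_{c_2}$ and $\bar q\lesssim t^{-d/2}$, it follows that
\begin{equation}\label{e:gauss}
q(t,x,y)\gtrsim\Gamma_{\lambda_1}(t;x-y),\qquad 0<t\le1,\ x,y\in\R^d .
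\end{equation}
This proves the theorem if $R\le2\sqrt t$ or if $\eta(t;x-y)\le\Gamma_{\lambda_1}(t;x-y)$.

In the remaining case we pass to an earlier time, at which the polynomial term dominates the
upper bound for $\bar q$ as well. Let $\lambda:=c_4/2$, $\theta:=\frac12\wedge\frac{\lambda}{4\lambda_1}$
and $s:=\theta t$. For $z\in B(y,\sqrt t)$ we have $R/2\le|x-z|\le3R/2$, and hence
$$
\eta(s;x-z)\asymp\eta(t;x-y),\qquad
\Gamma_\lambda(s;x-z)\le\theta^{-d/2}\Gamma_{\lambda_1}(t;x-y)\le\theta^{-d/2}\eta(t;x-y).
$$
Theorem \ref{T:upper} for $-A/\gamma$ and \eqref{e:hk} now give
$\bar q(s,x,z)\lesssim\eta(t;x-y)\lesssim p(s,x,z)$. So $q(s,x,z)\gtrsim\eta(t;x-y)$ by \eqref{e:convex}.
Also $q(t-s,z,y)\gtrsim t^{-d/2}$ by \eqref{e:gauss}. Therefore
$$
q(t,x,y)\ge\int_{B(y,\sqrt t)}q(s,x,z)\,q(t-s,z,y)\,dz\gtrsim\eta(t;x-y).
$$
Together with \eqref{e:gauss}, this is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

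Theorems \ref{T:kernel}, \ref{T:upper} and \ref{T:lower} give the kernel and both bounds for $t\le1$.
Let $t>1$ and $n:=\lceil t\rceil$, so that $n\le2t$ and $t/n\in[1/2,1]$. Put
$\phi(x):=(1+|x|)^{-d-\alpha}$. For each fixed $a>0$ we have $(\Gamma_a+\eta)(s;x)\asymp\phi(x)$ when
$s\in[1/2,1]$. Moreover $\phi*\phi\asymp\phi$. For the upper bound, one of $|z|$ and $|x-z|$ is at least
$|x|/2$; for the lower bound, integrate over $|z|\le1$.

Writing $q(t,\cdot,\cdot)$ as the $n$-fold composition of $q(t/n,\cdot,\cdot)$, we get a constant $c\geq 1$ with
$q(t,x,y)\le c^n\phi(x-y)$ and, in case (ii), $q(t,x,y)\ge c^{-n}\phi(x-y)$. Finally, for $t\ge1$,
$$
t^{1-(d+\alpha)/2}\phi(x)\le\eta(t;x)\le(\Gamma_a+\eta)(t;x)\lesssim t\,\phi(x),
$$
where the last step uses $e^{-av^2}\lesssim(1+v)^{-d-\alpha}$ for $v\geq 0$. The factors $c^{\pm n}$ and the powers
of $t$ are absorbed into $e^{K_1t}$ and $e^{-K_2t}$. This proves (i) and (ii). \qed

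\end{document}
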